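\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{conj}{Conjecture}

\newcommand{\comp}{\operatorname{comp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}

\begin{document}

\title{Matchings, disconnecting sets and distance-regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We use transport plans built from intersection numbers to study
  matchings in distance-regular graphs. We show that in such a graph of
  even order and degree $k$, other than a complete multipartite graph,
  every matching with fewer than $k/2$ edges extends to a perfect
  matching. This confirms conjectures of Cioab\u{a} and Li and of
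  Cioab\u{a}, Koolen and Li. In the non-bipartite case we prove more:
  after deleting any $k-1$ vertices and edges, there is still a matching
  missing at most one vertex, and at least $k+q-2$ vertices must be
  deleted to leave $q \ge 2$ components. In the bipartite case we show
  that the extendability is exactly $k-1$. Examples show that the bounds
  are sharp.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation of the paper}

Highly regular graphs tend to have many perfect matchings. One way to
quantify this is due to Plummer \cite{Plummer}. A connected graph of even
order $n$ is \emph{$t$-extendable}, where $t<n/2$, if each matching with
at most $t$ edges is contained in a perfect matching. The largest such
$t$ is the \emph{extendability} of the graph. In a $k$-regular graph
there is a local obstruction: $\lceil k/2 \rceil$ disjoint edges may
cover all neighbours of a vertex without covering the vertex itself.

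Brouwer and Haemers \cite{BH} proved that distance-regular graphs of even
order are $1$-extendable. Cioab\u{a} and Li \cite{CL} showed that
strongly regular graphs of even order with $k \ge 3$ and $\lambda \ge 1$
are $\lfloor k/3 \rfloor$-extendable if $\mu \le k/2$, and obtained a
bound of about $k/4$ if $\mu > k/2$. For diameter at least $3$,
Cioab\u{a}, Koolen and Li \cite{CKL} proved $2$-extendability when
$k \ge 3$, and bounds growing linearly in $k$ under conditions on
$\lambda$ and $\mu$. These authors expected that no matching smaller than
the local obstruction fails to extend.

\begin{conj}[\cite{CL,CKL}]
  Let $G$ have even order and degree $k$. If $G$ is a primitive strongly
  regular graph, or a distance-regular graph of diameter at least $3$,
  then its extendability is at least $\lceil k/2 \rceil - 1$.
\end{conj}

The conjecture was verified for several families of strongly regular
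graphs in \cite{CL} and for bipartite graphs in \cite{CKL}. More
recently, Sun, Yang and Xu \cite{SYX} determined the edge-connectivity of
graphs in symmetric association schemes. This gives perfect matchings in
a larger class of graphs, but no extendability bound growing with $k$.

Our approach starts from an argument in discrete curvature. Cushing,
Kamtue, Kangaslampi, Liu and Peyerimhoff \cite[Section 6]{CKKLP} compute
the Ollivier Ricci curvature of distance-regular graphs of girth $4$ as
follows. The intersection numbers force the bipartite graph between two
punctured neighbourhoods to be regular. Double counting then gives Hall's
condition, and the resulting matching is an optimal transport plan. In
other words, intersection numbers tell us how to spread mass evenly over
edges, and a plan of this kind rules out obstructions to matchings. We
apply this idea to the whole complement of a ball, with Tutte's
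obstructions in the place of Hall's. No curvature assumption is involved.

\subsection{Statement of results}

A connected strongly regular graph is primitive precisely when it is not
complete multipartite. Hence our first result settles both cases of the
conjecture.

\begin{thm} \label{thm:conj}
  Let $G$ be a distance-regular graph of even order and degree $k$ which
  is not complete multipartite. Then $G$ is
  $(\lceil k/2 \rceil -1)$-extendable.
\end{thm}

The bound is attained, for instance, by Johnson graphs (see Corollary
\ref{cor:exact}). Complete multipartite graphs have to be excluded, as
explained in the Appendix.

For non-bipartite graphs, it does not matter that the removed vertices
come from a matching.

\begin{thm} \label{thm:delete}
  Let $G=(V,E)$ be a distance-regular graph of degree $k$ which is
  neither bipartite nor complete multipartite. Let $T \subset V$ and
  $F \subset E$ satisfy $|T|+|F| \le k-1$. Then $G-F-T$ has a matching
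  which misses at most one of its vertices.
\end{thm}

In the terminology of Park and Ihm \cite{PI}, the strong matching
preclusion number of $G$ is at least $k$. We derive this in Section
\ref{sec:nonbip} from the following result on disconnecting sets, in
which $\comp$ denotes the number of connected components.

\begin{thm} \label{thm:comp}
  Let $G=(V,E)$ be a distance-regular graph of degree $k$ which is
  neither bipartite nor complete multipartite. If $Z \subset V$ and
  $\comp(G-Z) \ge 2$, then
  $$ |Z| \ge k + \comp(G-Z) - 2. $$
\end{thm}

For two components this is the theorem of Brouwer and Mesner \cite{BM}
and of Brouwer and Koolen \cite{BK} that $G$ is $k$-connected, which is
an ingredient of our proof. Theorem \ref{thm:comp} says that each further
component costs at least one further vertex.

In Section \ref{sec:bip} we turn to bipartite graphs. There the exact
value is about twice the conjectured bound.

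\begin{thm} \label{thm:bip}
  Let $G$ be a bipartite distance-regular graph of degree $k \ge 2$. If
  $p \le k-1$ vertices are deleted from each of its two parts, then the
  remaining graph has a perfect matching. The extendability of $G$ equals
  $k-1$.
\end{thm}

\section{Distance-regular graphs}
\label{sec:drg}

Graphs are finite and simple. We write $d(x,y)$ for the distance, and
$B_r(x)$ and $S_r(x)$ for the ball and the sphere of radius $r$ around
$x$. A connected graph is \emph{distance-regular} if
$|S_i(x) \cap S_j(y)|$ is a function of $i$, $j$ and $d(x,y)$. From now
on, $G=(V,E)$ is a distance-regular graph with $n$ vertices, degree $k$
and diameter $D \ge 2$.

\subsection{Intersection numbers}

For $d(x,y)=i$, let $c_i$, $a_i$ and $b_i$ be the numbers of neighbours
of $y$ in $S_{i-1}(x)$, $S_i(x)$ and $S_{i+1}(x)$, and let
$k_i = |S_i(x)|$. The following facts are standard (see
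\cite[Section 4.1]{BCN}):
\begin{equation} \label{eq:standard}
  k_i b_i = k_{i+1} c_{i+1}, \qquad c_1 \le \dots \le c_D, \qquad
  c_i \le b_j \ \text{ if } i+j \le D.
\end{equation}
Moreover, $G$ is bipartite if and only if all $a_i$ vanish, and complete
multipartite if and only if $c_2=k$. We will use the abbreviations
$$ \beta := k-a_1 = b_1+1, \qquad
   f_i := \frac{k_i b_i}{k} = \frac{k_{i+1}c_{i+1}}{k}
   \quad (0 \le i \le D-1). $$
Note that $f_1 = b_1$ and $f_i = f_{i-1} b_i/c_i$.

We include the proofs of four elementary inequalities.

\begin{lemma} \label{lem:param}
  The following statements hold.
  \begin{itemize}
  \item[(a)] $|B_r(x)| \ge \min\{n, 1+rk\}$ for all integers $r \ge 0$.
  \item[(b)] $f_i \ge b_1$ for $1 \le i \le D-2$.
  \item[(c)] If $a_2>0$, then $c_2 \le a_1+a_2$.
  \item[(d)] If $D \ge 3$, then $a_1 \le 2a_2$.
  \end{itemize}
\end{lemma}

\begin{proof}
  By \eqref{eq:standard}, we have for $1 \le j \le D-1$ and
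  $1 \le i \le D-2$
  $$ k_j = k \prod_{l=1}^{j-1} \frac{b_l}{c_{j+1-l}} \ge k, \qquad
     f_i = b_1 \prod_{l=2}^{i} \frac{b_l}{c_{i+2-l}} \ge b_1. $$
  This gives (a) and (b).

  For (c), take adjacent vertices $y,y' \in S_2(x)$. Each of the $c_2$
  common neighbours of $x$ and $y'$ has distance $1$ or $2$ from $y$.
  Those at distance $1$ are common neighbours of $y$ and $y'$, so there
  are at most $a_1$ of them. The others lie in $S_1(x) \cap S_2(y)$,
  which has $a_2$ elements.

  For (d), take a geodesic $x \sim u \sim v \sim y$. None of the $a_1$
  common neighbours of $u$ and $v$ is adjacent to both $x$ and $y$. So
  each of them lies in $S_1(v) \cap S_2(x)$ or in $S_1(u) \cap S_2(y)$,
  and both sets have $a_2$ elements.
\end{proof}

\subsection{Connectivity}

We need two results from the literature.

\begin{thm}[see \cite{BM,BK}] \label{thm:BK}
  Let $k \ge 3$. Every disconnecting set of vertices of $G$ has at least
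  $k$ elements, and those with exactly $k$ elements are of the form
  $S_1(o)$ with $o \in V$.
\end{thm}

\begin{thm}[see \cite{KM}] \label{thm:KM}
  If $G$ is not complete multipartite, then $G-B_1(o)$ is connected for
  every $o \in V$.
\end{thm}

Kodalen and Martin prove the second statement for every connected
relation of a symmetric association scheme in which no two vertices have
the same neighbourhood. This hypothesis holds here because $c_2<k$.

\section{Transport plans}
\label{sec:plans}

All our transport plans move a counting measure to itself.

\begin{defn}
  A \emph{transport plan on $W \subset V$} is a symmetric function
  $\pi: W \times W \to [0,\infty)$ with $\sum_{y \in W} \pi(x,y)=1$ for
  all $x \in W$. For $X,Y \subset W$ we write
  $$ \pi(X,Y) := \sum_{x \in X} \sum_{y \in Y} \pi(x,y). $$
\end{defn}

\subsection{Transport over a fixed distance}

For $0 \le j \le D$, let $\pi_j(x,y) = 1/k_j$ if $d(x,y)=j$, and
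$\pi_j(x,y)=0$ otherwise. These are transport plans on $V$, and
\begin{equation} \label{eq:total}
  \sum_{j=0}^D k_j\, \pi_j(X,Y) = |X|\,|Y|.
\end{equation}
The mass which $\pi_j$ moves out of $X$ is denoted by
$$ \delta_X(j) := \pi_j(X,V \setminus X) = |X| - \pi_j(X,X). $$
We put $\eps(X) := \delta_X(1)$, so that exactly $k\,\eps(X)$ edges leave
$X$.

\begin{lemma} \label{lem:glue}
  Suppose that there are vertices $u,v,w$ with $d(u,v)=i$, $d(v,w)=j$ and
  $d(u,w)=l$. Then we have for all $X,Y \subset V$
  $$ \pi_l(X,Y) \le \pi_j(X,Y) + \min\{ \delta_X(i), \delta_Y(i) \}. $$
  In particular, $\delta_X(j) \le j\,\eps(X)$ for $0 \le j \le D$.
\end{lemma}

\begin{proof}
  Choose $(u,v,w)$ uniformly among all triples with these distances. By
  distance-regularity, each of the three pairs is uniformly distributed
  among the ordered pairs at the respective distance. Multiplying
  $$ \mathbb P(u \in X, w \in Y) \le \mathbb P(v \in X, w \in Y)
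     + \mathbb P(u \in X, v \notin X) $$
  by $n$ gives the bound with $\delta_X(i)$. The plans are symmetric, so
  $X$ and $Y$ can be exchanged. The last statement follows by induction,
  with $Y = V \setminus X$ and $i=1$.
\end{proof}

\begin{defn}
  A non-empty set $X \subset V$ is \emph{light} if $|X| \le n-k$ and
  $\eps(X) \le \beta/3$.
\end{defn}

We show next that light sets are small. The first half of the proof
adapts the passage from volume growth to isoperimetry due to Coulhon and
Saloff-Coste \cite{CSC}. Path counting of a similar kind was used for
distance-regular graphs by Pyber and Skresanov \cite{PS}. The second half
uses the classical proof of Mantel's theorem.

\begin{prop} \label{prop:light}
  Every light set $X$ satisfies $2|X| < \beta$.
\end{prop}

\begin{proof}
  Suppose first that $|X|>k$. Let $Y$ be the smaller of the sets $X$ and
  $V \setminus X$, and let $h=|Y|$. Then $k \le h \le n/2$ and
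  $\eps(Y) = \eps(X) \le k/3$. By \eqref{eq:total} and Lemma
  \ref{lem:glue}, we have for any vertex $o$
  $$ h^2 = \sum_{j=0}^D k_j\, \pi_j(Y,Y)
     \ge \sum_{j=0}^D k_j \max\Big\{ h - \frac{jk}{3}, 0 \Big\}
     = \int_0^h |B_{\lfloor 3s/k \rfloor}(o)| \, ds. $$
  We estimate the integrand with Lemma \ref{lem:param}(a). The interval
  $[0,k]$ contributes at least $\frac{k}{3}(1+(k+1)+2k) > k^2$. For
  $k \le s \le h$ the integrand is at least $\min\{n,3s-k\} \ge 2s$, so
  the interval $[k,h]$ contributes at least $h^2-k^2$. This is a
  contradiction.

  Hence $m:=|X| \le k$. Let $d_X(y)$ be the number of neighbours of $y$
  in $X$, and let $\bar d$ be its average over $y \in X$. Each edge
  $\{y,y'\}$ inside $X$ satisfies $d_X(y)+d_X(y') \le m+a_1$. Summing
  over these $m\bar d/2$ edges, we obtain
  $m \bar d^{\,2} \le \sum_{y \in X} d_X(y)^2 \le (m+a_1) m \bar d/2$.
  Therefore
  \begin{equation} \label{eq:avdeg}
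    \bar d \le m-1 \qquad \text{and} \qquad 2 \bar d \le m+a_1.
  \end{equation}
  Adding these inequalities and using $k\,\eps(X) = m(k-\bar d)$, we find
  $$ k\beta \ge 3k\,\eps(X) \ge m(2k+\beta-2m+1)
     = k\beta + (k-m)(2m-\beta) + m. $$
  Since $1 \le m \le k$, this forces $2m<\beta$.
\end{proof}

For later use we note that $\bar d \le m-1$ gives, for every set $X$ with
$m \ge 1$ elements,
\begin{equation} \label{eq:clique}
  \eps(X) \ge \frac{m(k-m+1)}{k} = 1 + \frac{(m-1)(k-m)}{k}.
\end{equation}

\subsection{Transport outside a ball}

After deleting a ball $B_1(o)$, the plan $\pi_1$ has the wrong marginals
on $S_2(o)$. The edges between two consecutive spheres form a biregular
graph, and the edges inside a sphere form a regular graph. The defect can
therefore be repaired with weights which depend only on the distances to
$o$. This is the step modelled on \cite{CKKLP}.

\begin{prop} \label{prop:plan}
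  Let $G$ be neither bipartite nor complete multipartite, and let
  $k \ge 3$. Let $o \in V$ and $W = V \setminus B_1(o)$. Then there is a
  transport plan $\pi$ on $W$ with the following properties:
  \begin{itemize}
  \item[(i)] $\pi(x,y)>0$ if and only if $x \sim y$,
  \item[(ii)] $\pi(X,W \setminus X) \ge 1$ for every light set
    $X \subset W$.
  \end{itemize}
\end{prop}

\begin{proof}
  For a single vertex, (ii) follows from (i). So we only need to check
  (ii) for light sets $X \subset W$ with $m:=|X| \ge 2$. By Proposition
  \ref{prop:light}, they satisfy $2m+1 \le \beta \le k$. We distinguish
  two cases.

  \medskip

  {\bf Case $a_2>0$.} Give the edges inside $S_2(o)$ the weight
  $$ \omega := \frac{a_2+c_2}{k a_2} > \frac1k, $$
  and all other edges inside $W$ the weight $1/k$. The total weight at a
  vertex of $S_2(o)$ is $a_2 \omega + b_2/k = 1$. Every other vertex of
  $W$ has all its $k$ neighbours in $W$. So these weights define a
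  transport plan $\pi$ satisfying (i).

  Suppose that $m \le a_2$. Lemma \ref{lem:param}(c) gives
  $c_2 \le a_2+k-\beta \le a_2+k-2m$, and hence
  $$ m \omega \le \frac{1}{k} \Big( 2m + \frac{m}{a_2}(k-2m) \Big) \le 1. $$
  It follows that $\pi(X,W \setminus X) \ge m - m(m-1)\omega \ge 1$.

  Suppose now that $a_2 \le m-1$. Lemma \ref{lem:param}(c) gives
  $$ a_2+b_2 = k-c_2 \ge \beta - a_2 \ge \beta-m+1 > a_2. $$
  Thus $b_2>0$ and $D \ge 3$, and Lemma \ref{lem:param}(d) yields
  $k = \beta+a_1 \le \beta+2m-2$. Each vertex of $X$ has at least
  $k-c_2 \ge \beta-m+1$ neighbours in $W$, and at most $m-1$ of them lie
  in $X$. All weights are at least $1/k$, so
  \begin{equation} \label{eq:outflow}
    \pi(X,W \setminus X) \ge \frac{m(\beta-2m+2)}{k}.
  \end{equation}
  If $\beta \ge 2m+2$, the right hand side is at least $1$, because
  $$ m(\beta-2m+2) - (\beta+2m-2) = (m-1)(\beta-2m-2) \ge 0. $$
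  If $\beta=2m+1$, then lightness and \eqref{eq:clique} give
  $3m(k-m+1) \le k(2m+1)$, which simplifies to $k \le 3m$. The right hand
  side of \eqref{eq:outflow} is then $3m/k \ge 1$.

  \medskip

  {\bf Case $a_2=0$.} Since $c_2<k$, we have $D \ge 3$, and Lemma
  \ref{lem:param}(d) gives $a_1=0$. As $G$ is not bipartite, there is a
  smallest $g$ with $a_g>0$, and $g \ge 3$.

  Take adjacent vertices $y,y' \in S_g(o)$. A neighbour of $o$ at
  distance $g-1$ from $y'$ has distance $g$ from $y$, because
  $a_{g-1}=0$. Hence $c_g \le a_g$, and so $c_g \le k/2$. This implies
  $b_l = k-c_l \ge c_l$ for all $l<g$.

  We claim that $c_2<k/2$. Otherwise $c_2=c_3=k/2 \ge 2$. For
  $z \in S_3(o)$, the sets $P=S_1(o) \cap S_2(z)$ and
  $Q=S_2(o) \cap S_1(z)$ then have $c_2$ elements each. The $c_2$ common
  neighbours of $z$ and any vertex of $P$ lie in $Q$, so $P$ is
  completely joined to $Q$. Two vertices of $P$ are non-adjacent, since
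  $a_1=0$, and have the $c_2+1$ common neighbours $Q \cup \{o\}$. This
  contradiction proves the claim.

  With $f^* := k_g a_g/k$, we conclude that
  \begin{equation} \label{eq:fmono}
    b_1 = f_1 < f_2 \le \dots \le f_{g-1} \le f^*.
  \end{equation}
  Give the edges between $S_l(o)$ and $S_{l+1}(o)$ for
  $1 \le l \le g-1$, and the edges inside $S_g(o)$, the respective
  weights
  $$ \frac1k \Big( 1 + (-1)^l \frac{b_1}{f_l} \Big) \qquad \text{and}
     \qquad \frac1k \Big( 1 + (-1)^g \frac{b_1}{f^*} \Big). $$
  All other edges inside $W$ get the weight $1/k$. The edges leaving $W$
  correspond to $l=1$ and have weight $0$. By \eqref{eq:fmono}, all edges
  inside $W$ have weights in the open interval $(0,2/k)$. Since
  $$ \frac{c_l}{k f_{l-1}} = \frac{b_l}{k f_l} = \frac{1}{k_l}
     \quad (2 \le l < g), \qquad
     \frac{c_g}{k f_{g-1}} = \frac{a_g}{k f^*} = \frac{1}{k_g}, $$
  the alternating terms cancel at every vertex of $W$. So we have a
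  transport plan $\pi$ on $W$ satisfying (i). Finally, \eqref{eq:avdeg}
  shows that $X$ contains at most $m^2/2$ ordered pairs of adjacent
  vertices. As $2m<k$, we obtain
  $$ \pi(X,W \setminus X) \ge m - \frac{m^2}{2} \cdot \frac{2}{k}
     \ge \frac{m}{2} \ge 1. $$
  This proves (ii) in the second case.
\end{proof}

\section{Non-bipartite graphs}
\label{sec:nonbip}

We first prove the bound on the number of components. In a
counterexample, a double counting of edges shows that nearly all
components are light. If some component is a single vertex $o$, they then
send too much mass into the rest of the disconnecting set under the plan
of Proposition \ref{prop:plan}.

\begin{proof}[Proof of Theorem \ref{thm:comp}]
  For $k=2$, the graph is a cycle and the statement is clear. Let
  $k \ge 3$. By Theorem \ref{thm:BK}, we can write $|Z|=k+t$ with
  $t \ge 0$. Assume, for a contradiction, that $\comp(G-Z) \ge t+3$.

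  Choose a component $C_0$ of $G-Z$, consisting of a single vertex if
  this is possible. Let $\mathcal C$ be the set of all other components,
  so that $|\mathcal C| \ge t+2$. Every component $C$ has at most $n-k$
  vertices. Its neighbours in $Z$ form a disconnecting set, so there are
  at least $k$ of them. In particular, $\eps(C) \ge 1$.

  Let $v \in Z$ have a neighbour $u \in C_0$. The neighbours of $v$ in
  members of $\mathcal C$ are at distance $2$ from $u$, so there are at
  most $b_1$ of them. This applies to at least $k$ vertices of $Z$.
  Counting the edges between $Z$ and the members of $\mathcal C$ from
  both sides gives $\sum_{C \in \mathcal C} k\,\eps(C) \le k b_1 + tk$.
  Therefore
  \begin{equation} \label{eq:budget}
    \sum_{C \in \mathcal C} (\eps(C)-1) \le \beta-3.
  \end{equation}
  All summands are non-negative, and so $\beta \ge 3$.

  \medskip

  Assume first that $C_0=\{o\}$. Then $S_1(o) \subset Z$, and
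  $W = V \setminus B_1(o)$ is the disjoint union of the members of
  $\mathcal C$ and the set $Z' = Z \setminus S_1(o)$, which has $t$
  elements. Let $\pi$ be the plan from Proposition \ref{prop:plan}. All
  mass leaving a member of $\mathcal C$ arrives in $Z'$, so
  \begin{equation} \label{eq:capacity}
    \sum_{C \in \mathcal C} \pi(C,W \setminus C) \le \pi(W,Z') = t.
  \end{equation}
  Each $C \in \mathcal C$ is a proper subset of $W$. By Theorem
  \ref{thm:KM} and property (i), every summand in \eqref{eq:capacity} is
  strictly positive. By \eqref{eq:budget}, at most two members of
  $\mathcal C$ satisfy $\eps(C)>\beta/3$. All others are light, and each
  of them contributes at least $1$ by property (ii). So the sum is
  strictly larger than $|\mathcal C|-2 \ge t$, contradicting
  \eqref{eq:capacity}.

  \medskip

  It remains to consider the case in which every component has at least
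  two vertices. Then $Z$ is not of the form $S_1(o)$, and Theorem
  \ref{thm:BK} gives $t \ge 1$. By \eqref{eq:budget}, some
  $C \in \mathcal C$ satisfies
  \begin{equation} \label{eq:smallest}
    \eps(C) - 1 \le \frac{\beta-3}{t+2} \le \frac{\beta-3}{3}.
  \end{equation}
  Thus $C$ is light. With $m=|C|$ and $r=\beta-m$, Proposition
  \ref{prop:light} gives $2 \le m < r$.

  If $\{y,y'\}$ is an edge inside $C$, then $S_1(y) \cup S_1(y')$ has
  $2k-a_1=k+\beta$ elements and lies in $C \cup Z$. Hence $t \ge r$.
  Combining this with \eqref{eq:clique}, \eqref{eq:smallest} and
  $\beta \le k$, we obtain
  $$ \frac{(m-1)r}{\beta} \le \frac{(m-1)(k-m)}{k} \le \eps(C)-1
     \le \frac{\beta-3}{r+2}, $$
  that is,
  $$ (m-1)\,r\,(r+2) \le (r+m)(r+m-3). $$
  For $m=2$ this says $r \le r-1$. For $m \ge 3$ it is incompatible with
  the inequalities $r+m<2(r+2)$ and $0 < 2(r+m-3) \le (m-1)r$. This
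  contradiction finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:delete}]
  Suppose that every matching of $G-F-T$ misses at least two vertices. By
  the Tutte--Berge formula (see \cite[Chapter 3]{LP}), there is a set
  $U \subset V \setminus T$ such that $G-F-Z$, with $Z=T \cup U$, has at
  least $|U|+2$ odd components.

  If $G-Z$ is disconnected, then Theorem \ref{thm:comp} applies. Deleting
  an edge creates at most one new component, so
  $$ |U|+2 \le \comp(G-Z)+|F| \le |U|+|T|-k+2+|F| \le |U|+1, $$
  which is impossible.

  If $G-Z$ is connected, then $|U|+2 \le 1+|F|$. This implies
  $p:=k-|Z| \ge 2$. Since $G$ is $k$-connected, $G-Z$ is
  $p$-edge-connected. So at least $p$ edges of $F$ join each component of
  $G-F-Z$ to the other components, and
  $$ |F| \ge \frac{p\,(|U|+2)}{2} \ge p+|U| = k-|T|. $$
  This contradicts $|T|+|F| \le k-1$.
\end{proof}

\begin{remark}\ \\
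  (a) Theorem \ref{thm:comp} holds with equality for $Z=S_1(o)$. Equality
  also occurs with three components: deleting an independent set of four
  vertices from the Petersen graph leaves three disjoint edges.

  \smallskip

  \noindent
  (b) The number $k-1$ in Theorem \ref{thm:delete} cannot be increased
  for any graph of even order, since one can delete the $k$ edges at a
  vertex.

  \smallskip

  \noindent
  (c) Bipartite graphs with $k \ge 3$ violate both theorems. For Theorem
  \ref{thm:delete}, delete two vertices of one part. For Theorem
  \ref{thm:comp}, delete a whole part.

  \smallskip

  \noindent
  (d) Distance-regularity cannot be replaced by arc-transitivity. The
  tensor product $K_3 \otimes K_s$ has degree $k=2s-2$, and deleting $2s$
  suitable vertices leaves $s$ isolated vertices. For $s \ge 5$ this
  violates the bound of Theorem \ref{thm:comp}.
\end{remark}

\section{Bipartite graphs}
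\label{sec:bip}

In the bipartite case we verify Hall's condition with a surplus of $k-1$.
We reduce the question to unions of spheres around a single vertex, where
it becomes a statement about a weighted path. The reduction is modelled on
the intersection--union transforms of additive number theory. It uses the
following consequence of the orthogonality relations behind Delsarte's
method \cite{Delsarte}, which holds for every distance-regular graph.

\begin{lemma} \label{lem:energy}
  For all $X,Y \subset V$ we have
  $$ \sum_{j=0}^D k_j\, \pi_j(X,Y)^2 \le
     \sum_{j=0}^D k_j\, \pi_j(X,X)\, \pi_j(Y,Y). $$
\end{lemma}

\begin{proof}
  Let $A_0,\dots,A_D$ be the distance matrices of $G$, and let
  $E_0,\dots,E_D$ be the orthogonal projections onto its eigenspaces,
  with ranks $r_0,\dots,r_D$. Both families span the Bose--Mesner algebra
  (see \cite[Chapter 2]{BCN}). The matrices $A_j/\sqrt{nk_j}$ and
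  $E_h/\sqrt{r_h}$ form two orthonormal bases of it for the inner product
  $\langle P,Q \rangle = \operatorname{tr}(P^\top Q)$. So any two real
  $V \times V$ matrices $P,Q$ satisfy
  $$ \sum_j \frac{\langle P,A_j \rangle \langle Q,A_j \rangle}{nk_j}
     = \sum_h \frac{\langle P,E_h \rangle \langle Q,E_h \rangle}{r_h}. $$
  We apply this with $P=Q=\1_X\1_Y^\top$, and then with $P=\1_X\1_X^\top$
  and $Q=\1_Y\1_Y^\top$. The two sides of the claimed inequality become
  $$ n \sum_h \frac{(\1_X^\top E_h \1_Y)^2}{r_h} \qquad \text{and} \qquad
     n \sum_h \frac{\|E_h\1_X\|^2\, \|E_h\1_Y\|^2}{r_h}, $$
  and the Cauchy--Schwarz inequality compares them term by term.
\end{proof}

\begin{prop} \label{prop:surplus}
  Let $G$ be bipartite with parts $V_1$ and $V_2$. If $X \subset V_1$ and
  $Y \subset V_2$ are non-empty and no edge joins them, then
  $$ |X|+|Y| \le \frac n2 - (k-1). $$
\end{prop}

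\begin{proof}
  Let $a=|X|$, $b=|Y|$, $\Phi(j)=\pi_j(X,Y)$ and $M=\max_j \Phi(j)>0$.
  The function $\Phi$ vanishes at $1$ and at all even numbers. For
  $(s,t)$ in the rectangle $R=[0,a) \times [0,M)$, define
  \begin{align*}
    I(s,t) &:= \{ j : \delta_X(j) \le s \text{ and } \delta_Y(j) \le t \}, \\
    J(s,t) &:= \{ j : \Phi(j) > \min\{s,t\} \}.
  \end{align*}
  The set $I=I(s,t)$ contains $0$. It consists of even numbers, since
  $\delta_X(j)=a$ for odd $j$. The set $J=J(s,t)$ is non-empty and
  consists of odd numbers. If $i \in I$ and $|l-i|=1$ with
  $0 \le l \le D$, then Lemma \ref{lem:glue} with $j=1$ gives
  $\Phi(l) \le \min\{s,t\}$. So $I \cup J$ contains no two consecutive
  integers.

  It follows that two successive elements of $I \cup J$ differ by an odd
  number which is at least $3$. Hence there is an $i$ with
  $1 \le i \le D-2$ and $i,i+1 \notin I \cup J$. Setting $f_{-1}=f_D=0$,
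  we have $k_j=f_{j-1}+f_j$ for all $j$, and so $\sum_j f_j=n/2$. Each
  $f_l$ occurs at most once in $\sum_{j \in I \cup J} (f_{j-1}+f_j)$, and
  $f_i$ does not occur. By Lemma \ref{lem:param}(b),
  \begin{equation} \label{eq:path}
    \sum_{j \in I(s,t)} k_j + \sum_{j \in J(s,t)} k_j
    \le \frac n2 - f_i \le \frac n2 - (k-1).
  \end{equation}

  We now integrate over $R$, using \eqref{eq:total}. The first sum gives
  \begin{align*}
    \iint_R \sum_{j \in I(s,t)} k_j \, ds\,dt
    &\ge \sum_j k_j\, (a-\delta_X(j))(M-\delta_Y(j)) \\
    &= (M-b)a^2 + \sum_j k_j\, \pi_j(X,X)\, \pi_j(Y,Y).
  \end{align*}
  Since $\Phi(j) \le M \le a$, the second sum gives
  \begin{align*}
    \iint_R \sum_{j \in J(s,t)} k_j \, ds\,dt
    &= \sum_j k_j \big( (M+a)\Phi(j) - \Phi(j)^2 \big) \\
    &= (M+a)ab - \sum_j k_j\, \pi_j(X,Y)^2.
  \end{align*}
  By Lemma \ref{lem:energy}, the two integrals add up to at least
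  $aM(a+b)$. As $R$ has area $aM$, the claim follows from
  \eqref{eq:path}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bip}]
  Let $T_1 \subset V_1$ and $T_2 \subset V_2$ have $p \le k-1$ elements
  each. Let $X \subset V_1 \setminus T_1$ be non-empty, with set of
  neighbours $N \subset V_2$. If $N=V_2$, then
  $|N \setminus T_2| = n/2-p \ge |X|$. Otherwise Proposition
  \ref{prop:surplus}, applied with $Y=V_2 \setminus N$, gives
  $|N| \ge |X|+k-1$, and again $|N \setminus T_2| \ge |X|$. By Hall's
  theorem, $G-T_1-T_2$ has a perfect matching. In particular, $G$ is
  $(k-1)$-extendable.

  If $D=2$, then $n=2k$, and the definition does not allow a larger
  extendability. If $D \ge 3$, then the edges between $S_1(o)$ and
  $S_2(o)$ form a biregular graph with degrees $b_1 \ge c_2$. By Hall's
  theorem, $S_1(o)$ can be matched into $S_2(o)$. This matching has $k$
  edges and isolates $o$, so it does not extend.
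\end{proof}

The conjecture now follows by combining the two cases.

\begin{proof}[Proof of Theorem \ref{thm:conj}]
  If $G$ is bipartite, we use Theorem \ref{thm:bip}. Otherwise, let $T$
  be the vertex set of a matching with at most $\lceil k/2 \rceil-1$
  edges. Then $|T| \le k-1$ and $G-T$ has even order. By Theorem
  \ref{thm:delete}, $G-T$ has a perfect matching.
\end{proof}

\begin{cor} \label{cor:exact}
  Let $G$ be as in Theorem \ref{thm:conj}, and suppose that some sphere
  $S_1(o)$ contains a matching with $\lfloor k/2 \rfloor$ edges. Then the
  extendability of $G$ equals $\lceil k/2 \rceil-1$. This applies, for
  example, if $a_1=1$ or if $G$ is a Johnson graph.
\end{cor}

\begin{proof}
  If $k$ is odd, add an edge from the unmatched vertex of $S_1(o)$ to
  $S_2(o)$. For either parity, we obtain a matching with
  $\lceil k/2 \rceil$ edges which isolates $o$. If $a_1=1$, then $S_1(o)$
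  induces a perfect matching. In a Johnson graph, $S_1(o)$ induces a
  Cartesian product of two complete graphs, which has a Hamiltonian path.
\end{proof}

\section*{Appendix: The complete multipartite graphs}

For completeness, we record the elementary computation for the graphs
excluded in Theorem \ref{thm:conj} (compare \cite{CL}). Let $G$ have
$r \ge 3$ parts of size $s \ge 2$, with $rs$ even, so that $k=(r-1)s$. Its
extendability is
$$ t := \frac{(r-2)s}{2} = \frac{k-s}{2}. $$

Indeed, a complete multipartite graph of even order has a perfect matching
if and only if no part contains more than half of the vertices. Removing
the vertices of at most $t$ disjoint edges leaves at least $2s$ vertices,
so this condition still holds. On the other hand, $r-1$ of the parts
contain a matching with $\lfloor (r-1)s/2 \rfloor \ge t+1$ edges. Removing
the vertices of $t+1$ of these edges leaves $2s-2$ vertices, of which $s$
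lie in one part.

Thus the bound $\lceil k/2 \rceil -1$ holds for $s=2$ and fails for all
$s \ge 3$.

\end{document}
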